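# A short proof of model selection consistency for hyper-pMOM priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Khare and Ghosh showed that, in high-dimensional linear regression with a hierarchical product-moment (hyper-pMOM) prior, the posterior probability of the true model tends to one. We give a short, self-contained proof. One argument covers both their polynomial and their sub-exponential regime, under weaker hypotheses and with a rate. The proof bounds the posterior odds of each wrong model by a power of a Beta variable, and then takes one fractional moment of the sum.

## 1. Setting and previous results

A *model* is a set $k\subseteq\{1,\dots,p\}$, where $p=p_n$. Let $X_k$ consist of the corresponding columns of a deterministic $n\times p$ matrix $X$, and put $G_k=X_k^\top X_k$. The data are
$$y=X_t\beta_0+e,\qquad e\sim N(0,\sigma_0^2I_n).$$
As in [1], the true model $t$, its size $s=|t|$, the variance $\sigma_0^2>0$ and the vector $\beta_0\in(\mathbb R\setminus\{0\})^s$ do not depend on $n$.

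Fix an integer $r\ge1$ and constants $\alpha_1,\alpha_2>0$, and put $a=r+\frac12$. Under a model $k$ of size $d$, the likelihood is $N(X_k\beta,\sigma^2I_n)$ and the prior is
$$\pi(\beta\mid\tau,\sigma^2,k)=\frac{1}{z_k(\tau\sigma^2)^{ad}}\exp\Big(-\frac{\beta^\top A_k\beta}{2\tau\sigma^2}\Big)\prod_{i=1}^d\beta_i^{2r},
\qquad z_k=\int e^{-x^\top A_kx/2}\prod_{i=1}^dx_i^{2r}\,dx.$$
The scales have independent inverse-gamma priors, $\tau\sim\mathrm{IG}(\frac12,\frac n2)$ and $\sigma^2\sim\mathrm{IG}(\alpha_1,\alpha_2)$. Throughout, the symmetric matrices $A_k$ have eigenvalues in a fixed interval $[a_1,a_2]\subset(0,\infty)$, as in Assumption 5 of [1].

Write $\pi(k)$ for the prior on models, with $\pi(t)>0$, and $m_k$ for the marginal likelihood. The posterior odds are
$$w_k=\frac{\pi(k\mid y)}{\pi(t\mid y)}=\frac{\pi(k)\,m_k}{\pi(t)\,m_t}.$$

### The theorems of Cao, Khare and Ghosh

We use the numbering of the arXiv version of [1]. It makes two standing assumptions.

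- **Assumption 1.** For every submatrix $X_k$, the $\min(n,|k|)$ largest eigenvalues of $G_k/n$ lie in $[\epsilon,1/\epsilon]$, where $1/\epsilon=O((\log n)^{1/8})$.
- **Assumption 3.** $\pi(k)=0$ for $|k|>q$, where $q=O(n^\xi)$ and $\xi<1$.

Its main result is *strong selection consistency*, meaning $\pi(t\mid y)\to1$ in probability, in two regimes.

- **Theorem 3.2 of [1].** The ratios $\pi(k)/\pi(t)$ are uniformly bounded, $p=O(n^\gamma)$ with $\gamma<r$, and $\xi<1-4\gamma/(3r)$.
- **Theorem 5.2 of [1].** Each model of size at most $q$ has the complexity prior weight $\pi(k)\propto c_1^{-|k|}p^{-c_2|k|}$, with $c_1>0$ and $c_2>1$, and $\log p=O(n^\kappa)$ for some $\kappa<1$.

Theorems 3.1 and 5.1 of [1] assert the weaker *ratio consistency*, $\max_{k\ne t}w_k\to0$ in probability. The first concerns bounded prior ratios and has no explicit condition on $p$. The second concerns complexity priors with any $c_2>0$ and $\log p=O(n^\kappa)$.

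The proof in [1] starts from central and noncentral chi-square tail bounds. It derives a two-term bound on the Bayes factor using a moment lemma from [2], and estimates that bound in eight cases. Three further lemmas handle the complexity prior.

### Related work

The pMOM prior is due to Johnson and Rossell [2], who proved consistency for fixed $\tau$ and $p\le n$. The hyperprior on $\tau$ is due to Wu [3]. Shin, Bhattacharya and Johnson [4] treat other non-local priors with deterministic $\tau$ and sub-exponential $p$. Rossell [5] gives a general method based on integrating tail probabilities of Bayes factors, and applies it to the first-order pMOM prior with deterministic $\tau$. Cao and Lee [6] treat logistic regression with a hyperprior whose scale grows as a power of $p$.

These papers concern other priors or likelihoods. I know of no simpler proof of the theorems of [1] than the original one.

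## 2. What is new

**Theorem.** Let $c\ge0$, $K\ge1$ and $\kappa,\rho\in(0,1)$ be constants, and put
$$N=p^c\,n^{r+1}.$$
Assume the following.

- **(D)** There is $\epsilon=\epsilon_n\in(0,1]$ with $1/\epsilon=n^{o(1)}$ such that $G_t\preceq(n/\epsilon)I$, and $G_{k\cup t}\succeq n\epsilon I$ whenever $\pi(k)>0$.
- **(P)** There is $q=o(n)$ such that $\pi(k)=0$ for $|k|>q$. For every $k$,
$$\pi(k)/\pi(t)\le K^{|k\triangle t|}\,p^{-c(|k|-s)}.$$
- **(G)** $\log p=O(n^\kappa)$ and $p=O(N^\rho)$.

Then, for every $\delta>0$,
$$\sum_{k\ne t}w_k=O_P\big(p\,N^{-1+\delta}\big).$$
In particular, $\pi(t\mid y)\to1$ and $\max_{k\ne t}w_k\to0$ in probability.

**Corollary.** Theorems 3.1, 3.2, 5.1 and 5.2 of [1] hold. In Theorem 3.2, the conditions $\gamma<r$ and $\xi<1-4\gamma/(3r)$ can be replaced by the single condition $\gamma<r+1$.

*Proof.* Assumptions 1 and 3 give (D) and $q=o(n)$. Bounded prior ratios give (P) with $c=0$. The complexity prior gives (P) with $c=c_2$ and $K=\max(c_1,1/c_1)$.

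It remains to check (G). For Theorem 3.2, take any $\rho\in(0,1)$ with $\rho\ge\gamma/(r+1)$. For Theorem 5.2, take $\rho=1/c_2$. For Theorems 3.1 and 5.1, apply Assumption 1 to the single columns and to $X$ itself:
$$p\epsilon\le\operatorname{tr}(X^\top X/n)\le n/\epsilon .$$
Thus $p\le n^{1+o(1)}$. Since $N\ge n^2$, we may take $\rho=3/4$. ∎

The last display shows that Assumption 1, imposed on every submatrix, already restricts $p$. To allow much larger $p$, it should be imposed only on small submatrices. Our derivations of Theorems 3.2 and 5.2 use only (D), so they remain valid under this weaker reading. Theorems 3.1 and 5.1 become false under it, as Section 4 shows. We do not treat Corollary 3.1 of [1], which concerns a different prior.

The main contribution is the proof in Section 3. It needs no chi-square tail bounds, no imported lemma, no comparison of ridge and least-squares residuals, and no division into small and large models. It treats the two model priors together.

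Several ingredients are familiar. Formula (2) below is equation (2.5) of [1], and the product-moment bound in Step 1 is similar in form to the lemma from [2] used there. Beta laws for ratios of residual sums of squares are classical in this subject; see [7]. Taking a fractional power of a sum before taking expectations is a standard device, used by Gallager [8] and, in Bayesian asymptotics, by Walker [9]. Summing expectations over models is also the strategy of [5].

## 3. Proof of the theorem

### Notation

We consider only models with $\pi(k)>0$, and write
$$d=|k|,\qquad h=|k\triangle t|,\qquad u=k\cup t.$$
Then $h-s\le d\le|u|\le h+s$. Also $G_k\succeq n\epsilon I$, because $G_k$ is a principal submatrix of $G_u$.

Let $P_k$ be the orthogonal projection onto the column space of $X_k$, and let $\hat\beta_k$ be the least-squares estimator. Put
$$S_k=\|(I-P_k)y\|^2+2\alpha_2,\qquad \nu=n/2+\alpha_1 .$$

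The letter $C$ denotes a large constant, and $M$ denotes a quantity of the form $(C/\epsilon)^C=n^{o(1)}$. Both may change between occurrences, and neither depends on $k$ or $y$. Inequalities are asserted for all sufficiently large $n$, uniformly in $k$. Empty products, empty determinants and $0^0$ equal $1$.

We use two elementary moment formulas:
$$\mathbb E(\chi^2_m)^x\le(m+2x)^x\quad(x\ge0),\qquad
\mathbb E(\chi^2_m)^{-\lambda}=\prod_{i=1}^{\lambda}\frac1{m-2i}\quad(\lambda\in\mathbb N,\ 2\lambda<m).\tag{1}$$
The first follows from $\mathbb E(\chi_m^2)^j=m(m+2)\cdots(m+2j-2)$ with $j=\lceil x\rceil$, and Jensen's inequality.

### Step 1. Each extra covariate costs a factor of about $N$

**The prior.** Put $b=\beta/\sigma$. Under the prior, $b$ is independent of $\sigma$, and $n/\tau\sim\chi^2_1$. Integrating out $\tau$ shows that $b$ has density
$$g_k(b)=\frac{\mathbb E(\chi_1^2)^{ad}}{z_k\,n^{ad}}\Big(1+\frac{b^\top A_kb}{n}\Big)^{-ad-1/2}\prod_{i=1}^db_i^{2r}.\tag{2}$$
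Comparing $A_k$ with $a_1I$ and $a_2I$ gives $C^{-d}\le z_k\le C^d$. By (1) and the arithmetic–geometric mean inequality $\prod_i b_i^2\le\|b\|^{2d}/d^d$,
$$g_k(b)\le C^d\,d^{d/2}\,n^{-ad}\,\|b\|^{2rd}.\tag{3}$$

**The marginal likelihood.** By Pythagoras,
$$\|y/\sigma-X_kb\|^2=\|(I-P_k)y\|^2/\sigma^2+\|X_k(b-\hat\beta_k/\sigma)\|^2 .$$
Hence, up to a factor that does not depend on $k$,
$$m_k\propto\int_0^\infty(\sigma^2)^{-\nu-1}e^{-S_k/(2\sigma^2)}\int e^{-\|X_k(b-\hat\beta_k/\sigma)\|^2/2}\,g_k(b)\,db\,d\sigma^2 .$$
Substituting $W=S_k/\sigma^2$ gives
$$m_k=D_n\det(G_k/2\pi)^{-1/2}\,S_k^{-\nu}\;\mathbb E[g_k(B_k)\mid y],
\qquad B_k=\sqrt{W/S_k}\,\hat\beta_k+G_k^{-1/2}Z.\tag{4}$$
Here $D_n$ does not depend on $k$, and $W\sim\chi^2_{2\nu}$, $Z\sim N(0,I_d)$ and $y$ are independent.

**Lower bound for $m_t$.** We have $\|G_t^{-1}\|\le1/(n\epsilon)\to0$. Also $W/n\to1$, $S_t/n\to\sigma_0^2$ and $\hat\beta_t\to\beta_0$ in probability. Hence $B_t\to\beta_0/\sigma_0$ in probability.

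Fix a compact neighbourhood $U$ of $\beta_0/\sigma_0$ on which no coordinate vanishes. By the law of large numbers and Markov's inequality, the event
$$\Omega=\Big\{\tfrac12n\sigma_0^2\le S_t\le\|e\|^2+2\alpha_2\le2n\sigma_0^2\Big\}\cap\Big\{\mathbb P(B_t\in U\mid y)\ge\tfrac12\Big\}$$
has probability tending to one. This event involves no wrong model.

By (2), $g_t\ge n^{-as}/C$ on $U$. Since $\det G_t\le(n/\epsilon)^s$, formula (4) gives
$$m_t\ge D_n\,M^{-1}\,n^{-(r+1)s}\,S_t^{-\nu}\qquad\text{on }\Omega.\tag{5}$$

**Upper bound for $m_k$.** Note that $\|P_ky\|^2+S_k=\|y\|^2+2\alpha_2=S_\emptyset$. The triangle and Cauchy–Schwarz inequalities therefore give
$$n\epsilon\|B_k\|^2\le\|X_kB_k\|^2\le\Big(\sqrt W\,\frac{\|P_ky\|}{\sqrt{S_k}}+\|Z\|\Big)^2\le\frac{S_\emptyset}{S_k}\,\big(W+\|Z\|^2\big).\tag{6}$$
The variable $W+\|Z\|^2$ is $\chi^2_{2\nu+d}$, so by (1) its moment of order $rd$ is at most $(Cn)^{rd}$. On $\Omega$,
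$$S_\emptyset\le2\|X_t\beta_0\|^2+2\|e\|^2+2\alpha_2\le CS_t/\epsilon.$$
Thus $\mathbb E[\|B_k\|^{2rd}\mid y]\le M^d(S_t/S_k)^{rd}$ on $\Omega$. Combining this with (3), (4) and $\det G_k\ge(n\epsilon)^d$, we get
$$m_k\le D_n\,M^d\,d^{d/2}\,n^{-(r+1)d}\,S_k^{-\nu}\,(S_t/S_k)^{rd}\qquad\text{on }\Omega.\tag{7}$$

**The odds.** Let $k\ne t$, so that $h\ge1$. Then $d+1\le(s+2)h$, and
$$d^{d/2}\le 3^d\,d!\le 3^{h+s}(h+s)!\le6^{h+s}s!\,h!\le C^h\,h!.$$
Dividing (7) by (5) and using (P), we obtain
$$w_k\le M^h\,h!\,N^{s-d}\,(S_t/S_k)^{\nu+rd}\qquad\text{on }\Omega.\tag{8}$$

### Step 2. The odds are bounded by a function of the noise alone

Put
$$L_u=\frac{\|e\|^2}{\|(I-P_u)e\|^2}\ge1,\qquad \ell=\nu+rq+\frac n{\log n}=\Big(\frac12+o(1)\Big)n.$$
We claim that on $\Omega$, for every $k\ne t$,
$$w_k\le h!\,(M/N)^h\,L_u^{\ell}.\tag{9}$$

Since $u\supseteq t$, we have $(I-P_u)y=(I-P_u)e$. Therefore
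$$\frac{S_t}{S_u}\le\frac{\|e\|^2+2\alpha_2}{S_u}=1+\frac{\|P_ue\|^2}{S_u}\le L_u.\tag{10}$$
If $k\supseteq t$, then $u=k$ and $d-s=h$, so (8) and (10) give (9).

Otherwise choose $i\in t\setminus k$, and let $Q$ be the orthogonal projection $P_u-P_k$. The vector $Qy-Qe=(I-P_k)X_t\beta_0$ is a combination of the columns of $X_u$ in which column $i$ has coefficient $\beta_{0,i}$. By (D),
$$\|Qy\|^2+\|Qe\|^2\ge\tfrac12\|Qy-Qe\|^2\ge\tfrac12 n\epsilon\beta_{0,i}^2 .$$
We also have $S_k=S_u+\|Qy\|^2$ and $\|Qe\|\le\|P_ue\|$, and on $\Omega$ we have $S_u\le S_t\le Cn$. Using (10),
$$\frac{S_k}{S_u}\,L_u\ge\Big(1+\frac{\|Qy\|^2}{S_u}\Big)\Big(1+\frac{\|Qe\|^2}{S_u}\Big)\ge1+\frac\epsilon C .$$
Since $S_u/S_k\le1$ and $n/\log n\le\nu$, it follows that
$$\Big(\frac{S_t}{S_k}\Big)^{\nu+rd}\le L_u^{\nu+rd}\Big(\frac{S_u}{S_k}\Big)^{n/\log n}\le L_u^{\ell}\Big(1+\frac\epsilon C\Big)^{-n/\log n}\le L_u^\ell\,N^{-2s}.$$
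The last inequality holds because $n\epsilon/\log n=n^{1-o(1)}$, whereas $\log N=O(n^\kappa)$. As $s-d\le2s-h$, (8) again gives (9).

### Step 3. One fractional moment

Fix $\theta\in(\rho,1)$ and put $\lambda=\lceil\theta\ell\rceil$. Since $|u|\le q+s=o(n)$, we have $n-|u|-2\lambda=(1-\theta+o(1))n$, uniformly in $u$.

The variable $L_u$, which is the reciprocal of a Beta variable, depends only on the direction of $e$. It is therefore independent of $\|e\|$, and (1) gives
$$\mathbb EL_u^{\lambda}=\frac{\mathbb E\|(I-P_u)e\|^{-2\lambda}}{\mathbb E\|e\|^{-2\lambda}}
=\prod_{i=1}^{\lambda}\frac{n-2i}{n-|u|-2i}
\le\exp\Big(\frac{\lambda|u|}{n-|u|-2\lambda}\Big)\le C^{h}.\tag{11}$$

There are at most $\binom ph\le p^h/h!$ models with $|k\triangle t|=h$. Using $(\sum x_k)^\theta\le\sum x_k^\theta$, and then (9) and (11),
$$\mathbb E\Big[\mathbf 1_\Omega\Big(\sum_{k\ne t}w_k\Big)^{\theta}\Big]
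\le\sum_{h\ge1}\frac{p^h}{h!}\,(h!)^\theta\Big(\frac MN\Big)^{\theta h}C^h
\le\sum_{h\ge1}\Big(\frac{Mp}{N^\theta}\Big)^h .$$
By (G), $Mp/N^\theta\le N^{\rho-\theta+o(1)}\to0$, so the geometric series is $O(Mp/N^\theta)$. Markov's inequality and $\mathbb P(\Omega)\to1$ now give
$$\sum_{k\ne t}w_k=O_P\big((Mp)^{1/\theta}/N\big).$$
For $\theta$ close enough to $1$, we have $(Mp)^{1/\theta}=O(pN^\delta)$. This proves the stated rate.

For $\delta<1-\rho$ the rate tends to zero. Both $1-\pi(t\mid y)$ and $\max_{k\ne t}w_k$ are at most $\sum_{k\ne t}w_k$, which completes the proof. ∎

## 4. Ratio consistency needs a restriction on $p$

This section is not needed for the theorem or the corollary. It explains why the corollary uses Assumption 1 for every submatrix when deriving Theorems 3.1 and 5.1 of [1].

It is remarked in [1] that ratio consistency requires no restriction on $p$. However, the exceptional event $C_n$ in Section 4 of [1] is defined for one fixed model and then used for all models at once. If Assumption 1 is imposed only on small submatrices, the following example contradicts Theorem 3.1 (take $c=0$) and Theorem 5.1 (take $0<c<1$).

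**Proposition.** Let $0\le c<1$, $p=\lceil\exp(n^{1/4})\rceil$, $q=\lfloor n^{1/4}\rfloor$, $A_k=I$, and $\pi(k)\propto p^{-c|k|}\mathbf 1\{|k|\le q\}$. For any fixed $t,\beta_0,\sigma_0$, there is a sequence of deterministic designs with both of the following properties.

- For large $n$, all eigenvalues of $G_k/n$ lie in $[\frac14,4]$ whenever $1\le|k|\le2q$.
- $\max_{k\ne t}w_k\to\infty$ in probability.

*Proof.* Draw $X$ with independent $N(0,1)$ entries, independently of $e$. For $d\le n$, all singular values of an $n\times d$ standard Gaussian matrix lie within $\sqrt d+x$ of $\sqrt n$ with probability at least $1-2\exp(-x^2/2)$ [10, Theorem II.13].

Take $x=\sqrt n/4$ and a union bound over the $\exp(O(\sqrt n))$ models of size at most $2q$. The eigenvalue property then holds with probability tending to one. Taking $d=1$ and $x=n^{1/4}$ shows that the columns $x_j$ of $X$ satisfy $\max_j\|x_j\|^2=(1+o_P(1))n$.

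Let $v=(I-P_t)y$. Given $(X_t,e)$, the variables $\zeta_j=x_j^\top v/\|v\|$ for $j\notin t$ are independent standard normals. Choose $j$ to maximize $\zeta_j^2$, so that $\zeta_j^2=(2+o_P(1))\log p$. For $k=t\cup\{j\}$,
$$S_t-S_k=\frac{(x_j^\top v)^2}{\|(I-P_t)x_j\|^2}\ge\frac{\zeta_j^2\|v\|^2}{\|x_j\|^2}.$$
Since $\|v\|^2/S_t\to1$ in probability,
$$\nu\log(S_t/S_k)\ge\nu(S_t-S_k)/S_t\ge(1+o_P(1))\log p .$$

We next show that the other factors in (4) reduce $m_k/m_t$ by at most a power of $n$. Work on the event where the eigenvalue property holds and $S_\emptyset\le Cn$. This event has probability tending to one. On it, $\det G_t/\det G_k\ge n^{-C}$. Also $g_t\le C$, by (2).

Given $(X,y,W)$, each of the $s+1$ coordinates of $B_k$ is normal with variance at least $1/(4n)$. It therefore lies in $[-1/n,1/n]$ with probability $O(n^{-1/2})$. By (6) and $S_k\ge2\alpha_2$, we also have $\mathbb E[\|B_k\|^2\mid X,y]\le Cn$. So, with conditional probability at least $\frac12$, every coordinate of $B_k$ has modulus in $[1/n,n]$. On that set $g_k\ge n^{-C}$, by (2).

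Formula (4) now yields
$$w_k\ge n^{-C}p^{\,1-c+o_P(1)}.$$
Thus, with probability tending to one over $(X,e)$, the eigenvalue property holds and $\max_{k\ne t}w_k>n$. By Fubini's theorem, for each $n$ we can fix an $X$ for which the conditional probability of this event is at least its unconditional probability. These designs have both properties. ∎
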